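# LYAPUNOV EXPONENTS, TRACES AND RECURRENCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gozzi and Reuter related Lyapunov exponents to traces over forms of fixed degree, for periodic trajectories and for Langevin equations with a static potential. We prove such relations for arbitrary stationary dynamics. Apart from a set of times of density zero, the trace of the Jacobi matrix on $f$-forms either vanishes or grows at a rate which is a sum of $f$ Lyapunov exponents. The largest sum occurs with a positive density, for which we give a sharp lower bound. It occurs with density one for Langevin equations, and at all times outside a set of finite length for analytic flows. We also show that the partition functions of a superhamiltonian with stationary time dependence determine its leading Lyapunov exponent in each form-degree.

## 1. INTRODUCTION

For more than half a century the instability of a dynamical system has been measured by its Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_N$. By Oseledec's theorem [1], the sum $g_f=\lambda_1+\dots+\lambda_f$ is the growth rate of the *norm* of $\wedge^fS(t)$, where $S(t)$ is the Jacobi matrix. Path-integrals, on the other hand, produce *traces*. Following the one-dimensional work of refs. [2], Gozzi and Reuter [3] showed that the correlation function of $f$ ghosts and $f$ antighosts is, up to normalization,
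$$\Gamma_f(t)={\rm tr}\wedge^f S(t).\tag{1.1}$$
They extracted exponents from it in two ways. On a periodic trajectory, Floquet theory gives
$$\limsup_{t\to\infty}\frac1t\ln|\Gamma_f(t)|=g_f .\tag{1.2}$$
For a Langevin equation with a static potential, the average of $\Gamma_f$ over closed paths is the partition function $Z_f$ of a self-adjoint superhamiltonian, so that its growth rate is given by a ground-state energy.

Both arguments deal with the powers of a single operator. There is no such operator along a chaotic trajectory or in an aperiodic drift. Oseledec's theorem, which ref. [3] invokes for non-periodic trajectories, does not control cancellations in a trace.

The closest results known to us concern eigenvalues. Goldhirsch, Sulem and Orszag [4] argued that, generically, the eigenvalues of $S(t)$ grow at the rates $\lambda_i$. Avila and Bochi [5] proved for $SL(2,\mathbb R)$ that the spectral radius has upper growth rate $\lambda_1$, and showed that the limit need not exist. Morris [6] proved the formula for the upper rate in every dimension and for quasi-compact operators. Another proof for matrices is given in ref. [7]. True limits are known for independent factors [8] and for certain irreducible cocycles over Markov shifts [9].

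Thus for general dynamics the known statement controls the spectral radius along some subsequence. A lower bound on the trace is stronger, since it bounds the spectral radius and not conversely. The gap matters above all when exponents are degenerate, as the zero exponent of a Hamiltonian flow always is. We shall prove the following, for almost every trajectory.

i) For every stationary system, the time axis splits into finitely many sets, each having a density. Up to a set of density zero, on each of them either $\Gamma_f=0$ or $t^{-1}\ln|\Gamma_f|$ converges to a sum of $f$ Lyapunov exponents. The density $\delta_f$ of the set on which the limit is $g_f$ obeys the bound (4.3), which is attained in examples. In particular $\delta_f>0$, and (1.2) always holds.

ii) For every analytic flow on a compact invariant set, (1.2) is a true limit once a set of times of finite length is removed. The assertion of ref. [4] then holds in the same sense, without any genericity assumption. This fails for $C^\infty$ Hamiltonians.

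iii) For Langevin equations with any smooth drift, $\delta_f=1$.

iv) The analogue of (1.2) holds for stationary products of trace-class operators. It extends the ground-state formula of ref. [3] to drifts which are neither gradients nor static.

The plan is the following. Section 2 fixes the notation. Section 3 establishes the regularity property on which i) rests. In section 4 we derive i) and ii), and in section 5 we turn to the partition functions. The Langevin equation is treated in the appendix.

## 2. BRIEF REVIEW ABOUT COCYCLES AND THEIR TRACES

Let $\theta_t$, with $t\in\mathbb Z$ or $t\in\mathbb R$, be an ergodic measure-preserving group on a standard probability space $(\Omega,\mu)$. (A non-ergodic measure is handled one ergodic component at a time.) We consider measurable matrices $S(t;\omega)\in GL(N,\mathbb R)$, continuous in $t$, such that
$$S(t+u;\omega)=S(t;\theta_u\omega)S(u;\omega),\qquad \int\sup_{|t|\le1}\ln^+\|S(t;\omega)\|\,d\mu<\infty .\tag{2.1}$$
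For a flow $\dot\phi=h(\phi)$ in flat coordinates, $\omega$ is the initial point and $\dot S=\partial h\,S$. For a stochastic system, $\omega$ is the whole path. We often omit the argument $\omega$.

Fix $f$, and put $A(t)=\wedge^fS(t)$ and $D=\binom Nf$. The matrices $A$ again satisfy (2.1). Let $\ell_1>\dots>\ell_p$ be the distinct values of $\lambda_{i_1}+\dots+\lambda_{i_f}$ with $i_1<\dots<i_f$, so that $\ell_1=g_f$. Oseledec's theorem provides, on an invariant set of full measure, complementary projections $P_j(\omega)$ of constant rank $d_j$ with
$$A(t;\omega)P_j(\omega)=P_j(\theta_t\omega)A(t;\omega).\tag{2.2}$$

Consider one value of $j$. Write $P_j=UV$, where the $D\times d_j$ matrix $U(\omega)$ is a measurable orthonormal frame of the range of $P_j$ and $VU=1$. Define $X_t$ and the $d_j\times d_j$ matrices $B(t)$ by
$$X_t(\omega)=A(t;\omega)U(\omega)=U(\theta_t\omega)B(t;\omega).$$
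Then
$$X_{u+t}(\omega)=X_t(\theta_u\omega)B(u;\omega),\tag{2.3}$$
and the theorem asserts that
$$\lim_{t\to\infty}\frac1t\ln\|B(t)^{\pm1}\|=\pm\ell_j .\tag{2.4}$$
The ghost correlator decomposes accordingly:
$$\Gamma_f(t)=\sum_{j=1}^pc_j(t),\qquad c_j(t)={\rm tr}\,[A(t)P_j]={\rm tr}\,[VX_t].\tag{2.5}$$
We have $c_j(0)=d_j$ and $|c_j(t)|\le e^{\ell_jt+o(t)}$. The problem is to bound $c_j$ from below.

The density of a set of times is the limit, if it exists, of the fraction of $[0,T)$ which it occupies. We write $\overline{\rm dens}$ for the upper limit.

## 3. REGULARITY OF STATIONARY SEQUENCES OF VECTORS

Eq. (2.3) says that the sequence $X_n$ is stationary up to linear maps. In this section we show that such a sequence cannot often come very close to a hyperplane without lying in it. No integrability is needed.

Let $\theta$ be an invertible measure-preserving map of $(\Omega,\mu)$, not necessarily ergodic, and let $W$ be a normed space of dimension $r$. Let $w(\omega)\in W$ and $G_n(\omega)\in GL(W)$ be measurable, with $G_{n+k}(\omega)=G_n(\omega)G_k(\theta^n\omega)$. Put
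$$w_n(\omega)=G_n(\omega)w(\theta^n\omega),\qquad m_n(\omega)=\|G_n(\omega)^{-1}\|^{-1}.$$
Then
$$w_{n+k}(\omega)=G_n(\omega)w_k(\theta^n\omega),\qquad m_{n+k}(\omega)\le m_n(\omega)\|G_k(\theta^n\omega)\|.\tag{3.1}$$
We claim that for almost every $\omega$ the following hold.

**(I)** For every subspace $L\subset W$, the set $\{n\ge0:w_n\in L\}$ has a density.

**(II)** For every linear form $\xi$ on $W$,
$$\lim_{\eta\to0}\ \overline{\rm dens}\,\{n\ge 0:\ 0<|\xi(w_n)|\le\eta\, m_n\}=0 .\tag{3.2}$$

The exceptional set of $\omega$ does not depend on $L$ or $\xi$. We need this because the matrix $V$ in (2.5) depends on the entire trajectory.

We begin by attaching frequencies to subspaces, much as frequencies are attached to percolation clusters in ref. [10]. For finite $F\subset\mathbb Z$, let $L_F(\omega)$ be the span of the $w_n$ with $n\in F$. By (3.1), $L_{n+F}(\omega)=G_n(\omega)L_F(\theta^n\omega)$. Let $\widehat\Omega$ be the set of pairs $(\omega,L)$ in which $L$ is one of the countably many spaces $L_F(\omega)$. The $\sigma$-finite measure $\int d\mu\sum_L$ on $\widehat\Omega$ is preserved by the bijection
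$$(\omega,L)\mapsto(\theta\omega,G_1(\omega)^{-1}L).$$
The indicator of $\{L=L_F(\omega)\}$ has integral one, and its time averages are
$$\nu_{F,R}(\omega,L)=\frac1R\,\#\{0\le n<R:\ L_{n+F}(\omega)=L\}.$$
By von Neumann's ergodic theorem they converge in $L^2(\widehat\Omega)$ to an invariant function $\nu_F$. Since $\sum_L\nu_{F,R}=1$, we obtain
$$\sum_L\nu_F\le1,\qquad \lim_{R\to\infty}\int\sup_L|\nu_{F,R}-\nu_F|^2\,d\mu=0 .\tag{3.3}$$

Now fix $\epsilon>0$. We define scales $1=R_0<R_1<\dots<R_{r+1}$ inductively. Given $R_a$, put $\beta_a=\epsilon\,2^{-R_a-1}/R_a$ and
$$\mathcal F_a(\omega)=\{L:\ \nu_F(\omega,L)\ge\beta_a\ \text{ for some }F\subset[0,R_a)\}.$$
By (3.3) we can choose a multiple $R_{a+1}$ of $R_a$ so large that the event
$$\Omega_a=\Big\{\sup_L|\nu_{F,R_{a+1}}-\nu_F|\le\beta_a\ \text{ for all }F\subset[0,R_a)\Big\}$$
has probability at least $1-\epsilon$. The family $\mathcal F=\mathcal F_0\cup\dots\cup\mathcal F_r$ has bounded cardinality, again by (3.3), and it satisfies
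$$\mathcal F(\omega)=G_n(\omega)\,\mathcal F(\theta^n\omega).\tag{3.4}$$

We also need a condition number. Let $\kappa(\omega)<\infty$ be the least constant such that, for every $F\subset[0,R_r)$, every $v\in L_F(\omega)$ can be written as
$$v=\sum_{k\in F}x_kw_k(\omega)\quad\text{with}\quad\sum_{k\in F}|x_k|\,\|G_k(\omega)\|\le\kappa(\omega)|v|.\tag{3.5}$$
Choose $\kappa_0$ with $\mu(\kappa>\kappa_0)\le\epsilon$.

An *$a$-block* is an interval $[n,n+R_a)$ with $n$ a multiple of $R_a$. For each $a\le r$ we discard the $a$-blocks whose first point $n$ has $\kappa(\theta^n\omega)>\kappa_0$, and the $(a+1)$-blocks whose first point has $\theta^n\omega\notin\Omega_a$. By Birkhoff's theorem for the powers of $\theta$, the discarded integers have upper density at most $e_\epsilon(\omega)$, where $\int e_\epsilon\, d\mu\le2(r+1)\epsilon$. We let $\epsilon$ run through the values $2^{-k}$, so that $e_\epsilon(\omega)\to0$ almost surely. The key property is the following.

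**(III)** Let $J$ be any set of non-negative integers. Outside a set of upper density at most $e_\epsilon+(r+1)\epsilon$, every $j\in J$ lies in a block $I=[n,n+R_a)$ with $a\le r$ such that
$$L_{J\cap I}\in\mathcal F(\omega),\qquad\kappa(\theta^n\omega)\le\kappa_0 .\tag{3.6}$$

To prove it, let $I_0\subset\dots\subset I_{r+1}$ be the blocks containing $j$. The spaces $L_{J\cap I_a}$ increase and have dimension at most $r$. Hence $L_{J\cap I_a}=L_{J\cap I_{a+1}}$ for some $a\le r$. If $j$ was not discarded and this space belongs to $\mathcal F_a$, then (3.6) holds with $I=I_a$.

It remains to count the other $j$. Take an $(a+1)$-block $I'$ which was not discarded, and suppose that $L=L_{J\cap I'}$ is not in $\mathcal F_a$. For each $F\subset[0,R_a)$, there are at most $2\beta_aR_{a+1}$ points $n\in I'$ with $L_{n+F}=L$. The $a$-blocks $I\subset I'$ with $L_{J\cap I}=L$ therefore cover at most
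$$2^{R_a}\cdot2\beta_aR_{a+1}\cdot R_a=\epsilon R_{a+1}$$
points of $I'$. Summing over $a$ proves (III).

To deduce (I), take $J=\{n\ge0:w_n\in L\}$. Let $J'\subset J$ consist of those $n$ for which $w_n$ lies in a member of $\mathcal F(\omega)$ contained in $L$. By (III), the upper density of $J\setminus J'$ tends to zero with $\epsilon$. Moreover $J'$ has a density. Indeed, by (3.4) the pairs $(\omega,\mathcal F')$ with $\mathcal F'\subset\mathcal F(\omega)$ form a system with a finite invariant measure, and Birkhoff's theorem applies to the event $w(\omega)\in\bigcup\mathcal F'$. So the upper and lower densities of $J$ agree.

To deduce (II), take $J=\{n\ge0:|\xi(w_n)|\le\eta m_n\}$, and let $I$ be as in (3.6). For $v\in L_{J\cap I}$, expand $G_n^{-1}v$ according to (3.5) at the point $\theta^n\omega$. Then $v=\sum x_kw_{n+k}$ with all $n+k\in J$, and (3.1) gives
$$|\xi(v)|\le\eta\, m_n\sum_k|x_k|\,\|G_k(\theta^n\omega)\|\le\eta\,m_n\kappa_0|G_n^{-1}v|\le\eta\kappa_0|v| .\tag{3.7}$$
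The family $\mathcal F(\omega)$ is finite and does not depend on $\eta$. For small $\eta$, the number $\eta\kappa_0$ is therefore less than the norm of every non-zero restriction of $\xi$ to a member of $\mathcal F(\omega)$. Then (3.7) forces $\xi$ to vanish on $L_{J\cap I}$, and in particular $\xi(w_j)=0$. So the limit in (3.2) is at most $e_\epsilon+(r+1)\epsilon$. Letting $\epsilon\to0$ proves (II).

## 4. GHOST CORRELATORS AND ORDINARY LYAPUNOV EXPONENTS

We return to (2.5) and divide the non-negative times according to the first term which does not vanish:
$$T_j=\{t:\ c_1(t)=\dots=c_{j-1}(t)=0,\ c_j(t)\ne0\},\qquad T_\infty=\{t:\ \text{all }c_j(t)=0\}.\tag{4.1}$$
Of course $\Gamma_f=0$ on $T_\infty$. We shall show the following, for almost every $\omega$.

a) Each of the sets (4.1) has a density.

b) After the removal of a set of density zero,
$$\lim_{t\to\infty,\ t\in T_j}\frac1t\ln|\Gamma_f(t)|=\ell_j .\tag{4.2}$$

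c) The density $\delta_f(\omega)$ of $T_1$ is positive. More precisely,
$$\int\frac{d\mu}{\delta_f}\le d_1\binom Nf .\tag{4.3}$$

Consider first the times $n+s$, with $s\in[0,1)$ fixed ($s=0$ in discrete time), and use section 3 with $\theta=\theta_1$. Take $w_n=A(n+s)$, with $G_n$ the right multiplication by $A(n)$. The conditions $c_1=\dots=c_j=0$ say that $w_n$ lies in a certain subspace. Thus (I) gives a) along these times.

Next take $w_n=X_{n+s}$, with $G_n$ the right multiplication by $B(n)$, and $\xi(X)={\rm tr}[VX]$. By (2.4), $m_n\ge e^{\ell_jn-o(n)}$. Hence (II) shows that, for every $\epsilon>0$, the times $t=n+s$ with
$$0<|c_j(t)|<e^{(\ell_j-\epsilon)t}\tag{4.4}$$
have density zero.

In continuous time, Fubini's theorem shows that for almost every $\omega$ both conclusions hold for almost every $s$. Integrating over $s$, with dominated convergence, gives them for real $t$. Finally, letting $\epsilon$ decrease slowly enough with $t$, we collect the sets (4.4) into a single set of density zero. Outside it, $|c_j|=e^{\ell_jt+o(t)}$ on $T_j$, while the later terms of (2.5) are exponentially smaller. This proves a) and b).

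For c) we combine a rank bound with a greedy selection, in the spirit of the bounds of Haemers and of Caro and Wei for independent sets in graphs [11]. By (2.2),
$$c_1(t'-t;\theta_t\omega)={\rm tr}\,[A(t')P_1A(t)^{-1}],\tag{4.5}$$
with the right-hand side evaluated at $\omega$. Let $\mathcal N_t$ be the set of $t'>t$ for which (4.5) is non-zero. For almost every $t$, it has density $\delta_f(\theta_t\omega)$.

Suppose that $t_1<\dots<t_k$ and that $t_b\notin\mathcal N_{t_a}$ whenever $a<b$. Then the matrix ${\rm tr}[A(t_b)P_1A(t_a)^{-1}]$ is triangular, with diagonal entries $d_1$. So the $k$ matrices $A(t_b)P_1$ are linearly independent. They lie in the space $\{Y:Y=YP_1\}$, and therefore
$$k\le d_1D.\tag{4.6}$$

Let $Q(u)=\inf\{x:\mu(\delta_f\le x)>u\}$, $0\le u<1$, be the quantile function of $\delta_f$, and fix $\epsilon>0$. Suppose that $t_1,\dots,t_k$ have been chosen, and put $s_k=\sum_{a\le k}\delta_f(\theta_{t_a}\omega)$, with $s_0=0$. Assume $s_k<1$. By Birkhoff's theorem, applied to rational thresholds, the times with $\delta_f(\theta_t\omega)\le Q(s_k)+\epsilon$ have lower density larger than $s_k$. We can therefore choose $t_{k+1}>t_k$ among them, outside $\mathcal N_{t_1}\cup\dots\cup\mathcal N_{t_k}$.

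By (4.6), this process reaches $s_k\ge1$ for some $k\le d_1D$. Since $Q$ is non-decreasing,
$$\int\frac{d\mu}{\delta_f+\epsilon}=\int_0^1\frac{du}{Q(u)+\epsilon}\le\sum_{a=0}^{k-1}\frac{s_{a+1}-s_a}{Q(s_a)+\epsilon}\le k\le d_1D .$$
Letting $\epsilon\to0$ yields (4.3).

These arguments used only that $A$ satisfies (2.1). We may thus apply them to $\bigotimes_f\wedge^fS$, whose leading term $c_1$ is the product of the leading terms of all the $\Gamma_f$. Hence there is a *single* set of positive density on which $t^{-1}\ln|\Gamma_f|\to g_f$ for all $f$. Let $z_1,\dots,z_N$ be the eigenvalues of $S(t)$, ordered by decreasing modulus. From
$$|\Gamma_f|\le D\,|z_1\cdots z_f|\le D\,\|\wedge^fS\|$$
we see that, along any set of times on which all the $\Gamma_f$ have the rates $g_f$,
$$\frac1t\ln|z_i(t)|\to\lambda_i,\qquad i=1,\dots,N.\tag{4.7}$$

The constant in (4.3) cannot be improved in general. Take $f=1$ and $\mathbb R^N=\mathbb R^d\otimes\mathbb R^k$, with $d=2^l$. Consider the $dN$ orthogonal matrices $C=\sigma\otimes\Pi^b$, where $\sigma$ is a tensor product of $l$ factors taken from the real Pauli matrices $1,\sigma_x,\sigma_z,\sigma_x\sigma_z$, the matrix $\Pi$ is the cyclic shift, and $0\le b<k$. Put $P=1\otimes e_1e_1^T$. For distinct $C$ and $C'$ one has
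$${\rm tr}[C'C^{-1}]={\rm tr}[C'PC^{-1}]=0.$$
Choose $C_n$ independently and uniformly from this set, and let
$$S(n)=C_n\,[1+(e^n-1)P]\,C_0^{-1}.$$
Then $\lambda_1=1$ and $d_1=d$, while $\Gamma_1(n)=0$ unless $C_n=C_0$. So $\delta_1=1/(dN)$, and (4.3) is an equality.

Smoothness does not prevent $\delta_f<1$. The following example uses a quarter turn, as does the one in ref. [5]. Let $\alpha(q)$ be a smooth function on the circle, equal to $0$ on one arc and to $\pi/2$ on another, and let $\mathcal R_\alpha$ be the rotation by $\alpha$. The matrix
$$Y(t)=\mathcal R_{\alpha(q+t)}\,e^{t\sigma_z}\,\mathcal R_{-\alpha(q)}$$
solves a linear equation whose coefficient is a smooth traceless function of $q+t$. Hence $1_2\oplus Y$ is the Jacobi matrix along the orbit $p=0$, $y=0$ of a smooth Hamiltonian $H=p+\frac12y\cdot b(q)y$, with $y\in\mathbb R^2$ and $b$ symmetric. Here $\lambda_1=1$. But when $q$ lies in the first arc and $q+t$ in the second, the eigenvalues are $1,1,\pm i$ and $\Gamma_1=2$.

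Analytic flows behave much better. Let $h$ be a real-analytic vector field on an open subset of $\mathbb R^N$ or of a flat torus. Let $\Omega$ be a compact invariant set, and $\mu$ any ergodic measure on it. We claim that for almost every initial point there is a set $\mathcal E$ of *finite Lebesgue measure* such that, for all $f$,
$$\lim_{t\to\infty,\ t\notin\mathcal E}\frac1t\ln|\Gamma_f(t)|=\lambda_1+\dots+\lambda_f .\tag{4.8}$$
Then (4.7) also holds outside $\mathcal E$. Some exceptional set is needed in (4.8), since $\Gamma_1=2\cos t$ for the harmonic oscillator.

We first derive a scalar differential equation for $\Gamma_f$, using an ascending chain argument familiar from the counting of zeros [12]. We have $\dot A=M(\phi(t))A$, where $M$ is the analytic matrix induced by $\partial h$ on $\wedge^f\mathbb R^N$. Hence $A^{(j)}=M_j(\phi(t))A$, with
$$M_0=1,\qquad M_{j+1}=h^a\partial_aM_j+M_jM .\tag{4.9}$$
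The ring of germs of analytic functions at a point is Noetherian. So near each point of $\Omega$ there is a relation $M_k=\sum_{j<k}a_jM_j$ with analytic scalar coefficients. Applying the operation (4.9) gives such a relation for every larger $k$, on the same neighbourhood. By compactness and a partition of unity, one value of $k$ works on all of $\Omega$, with continuous $a_j$. Taking traces, we find
$$\Gamma_f^{(k)}(t)=\sum_{j<k}a_j(\phi(t))\,\Gamma_f^{(j)}(t).\tag{4.10}$$

The vector $v=(\Gamma_f,\dots,\Gamma_f^{(k-1)})$ therefore obeys $|\dot v|\le C|v|$, and $v(0)\neq0$. Thus $\ln|v|$ is a Lipschitz function of $t$. By b) and c), $|v|\ge e^{g_ft-o(t)}$ on a set of positive density, and every $t$ is within $o(t)$ of such a set. Consequently
$$|v(t)|\ge e^{g_ft-o(t)}\quad\text{as }t\to\infty\text{ through all real values}.\tag{4.11}$$

Because $|\dot v|\le C|v|$, we can cut $[n,n+1]$ into a fixed number of intervals, on each of which one component of $v$ has modulus at least $c|v(n)|$. The constant $c>0$ does not depend on $n$. We now use the standard sublevel estimate [13]: if $|u^{(j)}|\ge1$ on an interval and $j\ge1$, then $\{|u|\le\eta\}$ has length at most $C_j\eta^{1/j}$ in that interval. It shows that
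$$\{t\in[n,n+1]:\ |\Gamma_f(t)|\le n^{-2k}|v(n)|\}$$
has length $O(n^{-2})$. (The intervals on which the large component is $\Gamma_f$ itself contribute nothing for large $n$.) Let $\mathcal E$ be the union of these sets over $n$ and $f$. Then (4.11), together with $|\Gamma_f|\le D\|A\|$, proves (4.8).

## 5. PARTITION FUNCTIONS OF A TIME-DEPENDENT SUPERHAMILTONIAN

Let us now turn to the generalized exponents. On the $N$-torus consider
$$\dot x=h(\theta_t\omega,x)+\eta(t),\tag{5.1}$$
where $\eta$ is a white noise independent of $\omega$. We assume that the drift is continuous in $t$ and that each of its $x$-derivatives is bounded uniformly in $\omega$. Its time dependence may be quasi-periodic, chaotic or random. By the Feynman–Kac formula, the noise average of $\Gamma_f$ over closed paths is
$$Z_f(T;\omega)=\int dx(0)\,\big\langle\delta(x(T)-x(0))\,\Gamma_f(T)\big\rangle={\rm Tr}\,K_f(T;\omega).\tag{5.2}$$
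Here $K_f$ is the propagator of $\partial_tu=-H_f(t)u$ on square-integrable functions with values in $\wedge^f\mathbb R^N$, and
$$H_f(t)u=-\tfrac12\partial^2u+\partial_a(h^au)-Mu,$$
with $M$ again induced by $\partial h$. There is no ground state. Its place is taken by the Lyapunov exponent
$$\gamma_f=\lim_{T\to\infty}\frac1T\ln\|K_f(T;\omega)\|,\tag{5.3}$$
which is almost surely constant by the subadditive ergodic theorem.

The method of section 3 depends on the dimension being finite, so we need a different argument. We give it in general. Let $\theta$ be invertible and ergodic. Let $K(\omega)$ be a strongly measurable family of operators on a separable Hilbert space, with $\ln^+\|K\|_1$ integrable, where $\|\cdot\|_1$ is the trace norm. Put $K(n)=K(\theta^{n-1}\omega)\cdots K(\omega)$, and define $\gamma$ as in (5.3). We claim that almost surely
$$\limsup_{n\to\infty}\frac1n\ln|{\rm Tr}\,K(n)|=\gamma ,\tag{5.4}$$
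and that *this is a limit along a set of positive lower density.*

The upper bound follows from
$$|{\rm Tr}\,K(n)|\le\|K(\theta^{n-1}\omega)\|_1\,\|K(n-1)\|,\tag{5.5}$$
since the first factor is at most $e^{o(n)}$. We may therefore assume $\gamma>-\infty$.

The operators are compact, so the multiplicative ergodic theorem of González-Tokman and Quas [14] applies. It gives a measurable splitting $E(\omega)\oplus E'(\omega)$ into closed subspaces, with $\dim E=d<\infty$, $K(\omega)E(\omega)=E(\theta\omega)$ and $K(\omega)E'(\omega)\subset E'(\theta\omega)$. Non-zero vectors of $E$ grow at the rate $\gamma$, and vectors of $E'$ at a rate at most $\gamma'<\gamma$.

Let $P$ be the projection on $E$ along $E'$, and take $\gamma'<\gamma''<\gamma$. The uniform boundedness principle gives $\|K(n)(1-P)\|=O(e^{\gamma''n})$. Arguing as in (5.5), we can neglect ${\rm Tr}[K(n)(1-P)]$. It remains to study
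$$c(n)={\rm Tr}\,[K(n)P]={\rm tr}\,[VX_n],$$
where $U$, $V$, $X_n$ and $B(n)$ are defined as in section 2. Eq. (2.3) still holds. So does (2.4), with $\gamma$ in place of $\ell_j$, by the one-sided Oseledec theorem [1] applied to the matrices $B$.

As in ref. [6], we use recurrence in a separable space, here for a whole segment of the sequence. Put $Y_R(\omega)=(X_0(\omega),\dots,X_R(\omega))$. Almost surely, $Y_R(\omega)$ lies in the support of its distribution for every $R$. Apply Birkhoff's theorem to a countable base of open sets. It shows that, almost surely, $Y_R(\theta^n\omega)$ visits every neighbourhood of $Y_R(\omega)$ with positive lower density.

Fix such an $\omega$, and keep $V=V(\omega)$ fixed from now on. Let $\Sigma$ be the span of the $d\times d$ matrices $VX_n(\omega)$, $n\ge0$. Choose times $n_1,\dots,n_r\le R$ which give a basis of $\Sigma$. Linear independence is an open condition. So there is a constant $C$ such that, whenever $Y_R(\theta^n\omega)$ is close enough to $Y_R(\omega)$,
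$$\sum_i|x_i|\le C\,\Big\|\sum_ix_i\,VX_{n_i}(\theta^n\omega)\Big\|\quad\text{for all }x_1,\dots,x_r .\tag{5.6}$$
For these $n$, the $r$ matrices
$$VX_{n+n_i}(\omega)=VX_{n_i}(\theta^n\omega)B(n)$$
are independent. They belong to $\Sigma$, and so they form another basis of it. Since $1=VX_0(\omega)\in\Sigma$, we can write
$$1=\sum_ix_i\,VX_{n+n_i}(\omega).\tag{5.7}$$
Multiplying (5.7) on the right by $B(n)^{-1}$ and using (5.6), we get $\sum|x_i|\le C\|B(n)^{-1}\|$. Taking instead the trace of (5.7), we get $d=\sum x_i\,c(n+n_i)$. Therefore
$$\max_i|c(n+n_i)|\ge\frac{d}{C\|B(n)^{-1}\|}=e^{\gamma n+o(n)} .\tag{5.8}$$
The shifts $n_i$ are bounded, so the times at which the maximum is attained have positive lower density. This proves the claim.

We apply it to $K=K_f(\tau)$, where $\tau>0$ is chosen so that $\theta_\tau$ is ergodic. (All but countably many $\tau$ have this property.) By parabolic regularity, $K_f(\tau)$ maps $L^2$ into every Sobolev space with bounds uniform in $\omega$. Its trace norm is thus bounded, and the upper bound (5.5) extends to real $T$. Furthermore, the transition density of (5.1) over the time $\tau$ lies between two positive constants. By the Chapman–Kolmogorov equation, the same is true of $Z_0(T)$ for all $T\ge\tau$. For the generalized exponents of ref. [3], understood as upper growth rates, we obtain almost surely
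$$\Lambda_1+\dots+\Lambda_f\equiv\limsup_{T\to\infty}\frac1T\ln\left|\frac{Z_f(T;\omega)}{Z_0(T;\omega)}\right|=\gamma_f .\tag{5.9}$$

For a static gradient drift, $H_f$ is conjugate to the self-adjoint superhamiltonian, and $\gamma_f=E_0^{min}-E_f^{min}$. In that case (5.9) is the formula of Gozzi and Reuter. For $N=3$, $f=1$ and an incompressible drift, $K_1$ propagates the induction equation of kinematic dynamo theory.

Eq. (5.4) can also be read as a statement about random zeta functions, of the kind considered in ref. [15]. It says that the series $\sum_nz^n\,{\rm Tr}K(n)/n$ has radius of convergence exactly $e^{-\gamma}$.

## 6. CONCLUSIONS

Traces over forms determine Lyapunov exponents without any assumption of periodicity, mixing, irreducibility or non-degeneracy. For the ordinary exponents this is expressed by (4.2) and (4.3), and for the generalized ones by (5.9). Up to a set of density zero, a ghost correlator can lose its leading rate only through the exact vanishing of $c_1$. Such vanishing can occupy a positive fraction of the time for smooth Hamiltonians. It cannot do so for analytic flows or in the presence of additive noise.

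Some questions remain open. We have shown (4.3) to be sharp only for $f=1$ and for multiplicities which are powers of two dividing $N$. In infinite dimension we obtained a positive lower density, but no analogue of (4.2). Finally, we have not treated the partition functions of deterministic flows, which require a regularization of the sum over periodic orbits.

## APPENDIX

In this appendix we prove that $\delta_f=1$ for the Langevin equation
$$\dot x=h(x)+\eta(t)\tag{A.1}$$
on $\mathbb R^N$ or on a flat torus. The drift is smooth and need not be a gradient. We assume that the process does not explode and that it has an invariant probability for which $\|\partial h\|$ is integrable. Then the shift on two-sided stationary paths is ergodic, and (2.1) holds. As before, $\dot A=M(x(t))A$.

Fix $s\in[0,1)$ and $\epsilon$, and let $\mathcal F(\omega)$ be the family constructed in section 3 for $w_n=A(n+s)$. We compare past and future, as in Ledrappier's invariance principle [16]. The functions $\nu_F$ are limits of forward averages, which involve only the matrices $A(t)$ with $t\ge0$. By von Neumann's theorem they are also limits of backward averages. After finitely many terms are dropped, these involve only $t\le0$. Thus $\mathcal F$ is determined by the future of the path, and also by its past. Past and future are independent given $x(0)$, so $\mathcal F$ is almost surely a function of $x(0)$ alone. Eq. (3.4) becomes
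$$\mathcal F(x(0))=\mathcal F(x(m))\,A(m),\qquad m=1,2,\dots\tag{A.2}$$

Let $\mathcal P_t$ be the closure in $GL(D,\mathbb R)$ of the set of matrices $A(t)$ produced by all continuous paths of duration $t$. It is connected, because the space of paths is connected. Changing a path during a short time, within a compact region, changes $A$ only slightly. Hence the paths with any prescribed end points already give a dense subset of $\mathcal P_t$. For the same reason, $\mathcal P_u\mathcal P_t\subset\mathcal P_{u+t}$.

By Girsanov's theorem, the law of the path on $[0,m]$ is equivalent to that of Brownian motion with a Lebesgue-distributed starting point. Brownian bridges have full support among the paths with their end points. So (A.2) and continuity imply that, for almost every pair $(x,y)$,
$$\mathcal F(x)=\mathcal F(y)A\quad\text{for all }A\in\mathcal P_m .$$
If $L\in\mathcal F(x)$, the continuous map $A\mapsto LA^{-1}$ sends the connected set $\mathcal P_m$ into the finite set $\mathcal F(y)$. It is therefore constant. Multiplying on the left by a fixed element of $\mathcal P_{m-t}$, we see that it is also constant on $\mathcal P_t$, for every $t<m$.

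Now let $M_*$ be the value of $M$ at some fixed point. The constant path shows that $e^{tM_*}\in\mathcal P_t$, so $LA(t)^{-1}=Le^{-tM_*}$. Almost surely, then, for all $L\in\mathcal F(\omega)$ and $t\ge0$,
$$A(t)\in L\quad\Longrightarrow\quad e^{tM_*}\in L .\tag{A.3}$$

Suppose that $J=\{n\ge0:c_1(n+s)=0\}$ has positive density. By (III), with $\epsilon$ small, some $L\in\mathcal F(\omega)$ is spanned by a non-empty set of matrices $A(n+s)$ with $n\in J$. The form $Y\mapsto{\rm tr}[YP_1]$ vanishes on this $L$. By (A.3),
$${\rm tr}\,[e^{(n+s)M_*}P_1]=0\quad\text{for some integer }n\ge0 .\tag{A.4}$$

By Fubini's theorem, for almost every $\omega$ this implication holds for almost every $s$. But ${\rm tr}[e^{tM_*}P_1]$ is an analytic function of $t$ which equals $d_1$ at $t=0$. So (A.4) can hold for only countably many $s$. For almost every $s$ the set $J$ therefore has density zero, and integration over $s$ gives $\delta_f=1$.

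Hence, for almost every realization of the noise, $t^{-1}\ln|\Gamma_f(t)|\to\lambda_1+\dots+\lambda_f$ for all $f$ along a set of times of density one. The same is true of (4.7).
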